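\documentclass[11pt]{article}
\usepackage{geometry,cite,enumerate}
\usepackage{amssymb,amsmath,amsthm,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\DD}{\mathcal D}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\title{Two-scale ground states of the thin film Ginzburg-Landau energy
with dipolar interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the ground states of the two-dimensional Ginzburg-Landau energy of a thin dipolar film in an applied field. Its classical phase diagram consists of a stripe, a bubble and a uniform phase, separated by first-order transitions. We prove that this diagram is not correct. At every temperature the ground state magnetization is a continuous function of the field. Near the critical point the classical diagram holds to leading order, but each transition line opens into a region whose ground states contain both adjacent phases, in a proportion that takes every value. For the transition from bubbles to the uniform state we obtain matching bounds. If $\tau$ is the distance to the critical temperature, the width of the new region is exponentially small in $\tau^{-3/2}$. On its two sides the ground state is exactly a triangular lattice and exactly constant. Inside, it consists of domains of these two phases whose size is finite but exponentially large in $\tau^{-3/2}$.
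\end{abstract}

\section{Introduction}

Thin uniaxial ferromagnets, ferroelectrics and Langmuir monolayers form patterns because short-range ordering competes with dipolar repulsion \cite{seul95}. Near the ordering temperature these systems share a Ginzburg-Landau description. Muratov \cite{muratov} showed that for small film thickness $\delta$ the three-dimensional energy is asymptotically equivalent to a two-dimensional one. Away from the film edge the latter reads
\begin{align}\label{dim}
\int\left(\frac{g_0}2|\nabla\phi|^2+\frac{a_0}2(T-T_c^*)\phi^2+\frac{b_0}4\phi^4-h\phi-\frac{c_0\delta}4\,\phi(-\Delta)^{1/2}\phi\right)d^2x,
\end{align}
where $T$ is the temperature, $h$ is the applied field, and $T_c^*,a_0,b_0,c_0,g_0$ are material constants. He also found the sample size above which minimizers become modulated. Here we ask what the minimizers are in an infinite film.

The accepted answer goes back to Garel and Doniach \cite{garel82} and to Andelman, Brochard and Joanny \cite{andelman87}; see also \cite{seul95,ng95}. As $h$ grows from zero one should see straight stripes, then a triangular lattice of bubbles, and then the uniform state, with a jump of the magnetization at both transitions. This diagram is obtained by comparing three trial states.

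The rigorous results known to us concern mostly stripes, and mostly other energies. Exact stripes are known for rapidly decaying repulsion \cite{gs16,dr19}. Reggiani \cite{reggiani} recently proved their optimality for the isotropic sharp interface Ohta-Kawasaki and Yukawa energies at equal volume fractions. For dipolar films, scaling laws and sharp interface limits are studied in \cite{kmn,ms19}.

There is a known reason to doubt the classical diagram. Spivak and Kivelson \cite{sk04}, and then Jamei, Kivelson and Spivak \cite{jks05}, argued that dipolar forces in two dimensions forbid any transition with a jump in density. Alternating bands of the two phases of width $\ell$ would gain an energy of order $\ell^{-1}\ln\ell$ at a cost of order $\ell^{-1}$. They predicted intermediate ``microemulsion'' phases, and their reasoning applies also when the competing phases are themselves patterns. Biskup, Chayes and Kivelson \cite{bck07} made the argument rigorous for Ising systems, proving that the magnetization has no jumps.

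We establish this picture for \eqref{dim} without any ansatz. Theorem \ref{t:cont} shows that the magnetization is continuous at all temperatures. It is a quantitative continuum version of the argument of \cite{sk04,bck07}. Theorem \ref{t:landau} identifies all ground states near the critical point to leading order, and shows that the classical diagram fails along both of its transition lines. Our main result is Theorem \ref{t:main}. It resolves the transition from bubbles to the uniform state beyond all orders in the distance to the critical point, and shows that the ground states there have two widely separated length scales.

The difficulty in Theorem \ref{t:main} is that the energy gained by mixing is exponentially small. An arbitrary configuration must therefore be compared with the exact energy of the bubble lattice, with no bulk error. We do this with an explicit, local, rotation invariant sum of squares for the leading order problem. All higher order corrections are then absorbed by null Lagrangians, in the spirit of the treatment of lattice elasticity by Friesecke and Theil \cite{ft02}. The long-range part is controlled by a logarithmic interpolation estimate like those of \cite{dko06,kmn,muratov}.

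We do not determine the shape of the large domains or decide whether they are periodically arranged. For the transition from stripes to bubbles we prove only the weaker statements of Theorem \ref{t:landau}. All results are for the reduced energy \eqref{dim}.

The results are stated in Sec.~\ref{s:main}, and Sec.~\ref{s:prelim} contains auxiliary facts. Theorems \ref{t:cont} and \ref{t:landau} are proved in Secs.~\ref{s:cont} and \ref{s:landau}. Sec.~\ref{s:est} establishes the main energy estimate, from which Theorem \ref{t:main} is deduced in Sec.~\ref{s:rest}.

\section{Main results}\label{s:main}

We take $4g_0/(c_0\delta)$ as the unit of length and rescale $\phi$, $h$ and the energy. With $|\nabla|=(-\Delta)^{1/2}$ and $\tau=1+16a_0g_0(T_c^*-T)/(c_0\delta)^2$, the energy per unit area becomes
\begin{align}\label{E}
E(\phi):=\EE\left(\frac12\big((|\nabla|-1)\phi\big)^2-\frac\tau2\phi^2+\frac14\phi^4-h\phi\right).
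\end{align}
Here $\phi$ is a \emph{state}: a real random function on $\R^2$ with translation invariant law and $\EE(|\nabla\phi|^2+\phi^4)<\infty$. A doubly periodic function, shifted by a uniformly distributed vector, is a state, and \eqref{E} is then its usual energy per unit area. We call such states \emph{periodic} and write $\langle\cdot\rangle$ for the average over a period cell. A \emph{ground state} is a state that attains $e(\tau,h):=\inf E$. We write $\phi_R$ for the average of $\phi$ over the disk $B_R$.

\begin{theorem}\label{t:cont}
For every $(\tau,h)\in\R^2$ ground states exist, and they all have the same magnetization $m(\tau,h):=\EE\phi$. The function $m$ is continuous. For parameters in a bounded set, $0<|h-h'|\le\frac12$, $R\ge4$ and every ground state $\phi$, we have
\begin{align}\label{modulus}
|m(\tau,h)-m(\tau,h')|^2\le\frac C{\big|\ln|h-h'|\big|},\qquad
\EE|\phi_R-m(\tau,h)|^2\le\frac C{\ln R}.
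\end{align}
\end{theorem}

We now turn to a neighborhood of the critical point $\tau=h=0$. By symmetry we may take $h\ge0$. Set
\[
\tau=\eps^2,\qquad h=\eps b\,(1-\eps^2+\eps^2b^2),\qquad\phi=\eps(b+v).
\]
Thus $b$ is a rescaled field, and $v=0$ is the uniform critical point. We have $E(\phi)=E(\eps b)+\eps^4\mathcal E(v)$, where
\begin{align}\label{Ev}
\mathcal E(v):=\EE\left(\frac1{2\eps^2}\big((|\nabla|-1)v\big)^2+P_b(v)\right),\qquad
P_b(v):=-\frac r2v^2+bv^3+\frac14v^4,
\end{align}
and $r:=1-3b^2$. Minimizers of $\mathcal E$ are also called ground states. Let
\[
H(x):=-\sum_{j=0}^5e^{ik_j\cdot x},\qquad k_j:=\left(\cos\tfrac{\pi j}3,\sin\tfrac{\pi j}3\right).
\]
The classical candidates are
\[
v_S=2\sqrt{r/3}\,\cos x_1,\qquad v_B=\frac{3b+\sqrt{15-36b^2}}{15}\,H,\qquad v_U=0,
\]
and the classical transitions occur at
\[
b_1:=\left(\frac5{57+18\sqrt6}\right)^{1/2},\qquad b_2:=\left(\frac{15}{37}\right)^{1/2}.
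\]
A \emph{copy} of a function is its composition with a rigid motion of the plane.

\begin{theorem}\label{t:landau}
The following holds as $\eps\to0$.
\begin{enumerate}[(i)]
\item Let $v_\eps$ be ground states at fields $b_\eps\to b\ge0$. A subsequence converges in law in $L^3_{loc}(\R^2)$. Almost surely the limit is a copy of $v_S$ if $b<b_1$, of $v_B$ if $b_1<b<b_2$, and of $v_U$ if $b>b_2$. At $b_1$ and $b_2$ it is a copy of one of the two adjacent candidates.
\item Let $b\in\{b_1,b_2\}$ and $f\in(0,1)$. There are fields $b_\eps\to b$ such that, for \emph{every} choice of ground states, every limit is a copy of $v_B$ with probability exactly $f$. For any fixed $L$ and all small $\eps$, no ground state at $b_\eps$ is one-dimensional or is periodic with a cell of diameter at most $L$.
\item For $b$ in a bounded set and $R\ge\eps^{-4}$, every ground state satisfies $\EE|\phi_R-m|^2\le C\eps^3/\ln R$.
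\end{enumerate}
\end{theorem}

Near $b_2$ we can say much more. Proposition \ref{p:hex} continues $v_B$ to an exact critical point $V=V_{\eps,b}$ of $\mathcal E$. It is periodic with respect to a triangular lattice, and its energy $e_B:=\mathcal E(V)$ changes sign at a unique field $b^*=b_2+O(\eps^2)$. Classically, $b^*$ is where the bubble lattice gives way to the uniform state. For a ground state $v$ put
\begin{align}\label{lever}
f(b):=\frac{\EE v}{\langle V\rangle}.
\end{align}
This is the fraction of the bubble phase according to the lever rule. By Theorem \ref{t:cont} it does not depend on the choice of $v$ and is continuous in $b$.

\begin{theorem}\label{t:main}
There are constants $0<c<C$ and $\eps_0>0$ with the following property. Let $0<\eps\le\eps_0$ and $|b-b_2|\le\eps_0$, and set
\[
R_-:=\exp(c\,\eps^{-3}),\qquad R_+:=\exp(C\eps^{-3}).
\]
\begin{enumerate}[(i)]
\item If $b\le b^*-1/R_-$, every ground state is almost surely a copy of $V$. If $b\ge b^*+1/R_-$, the only ground state is $v=0$.
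\item If $|b-b^*|\le1/R_+$, neither $V$ nor $0$ is a ground state. More precisely,
\[
1/R_+\le\min\{e_B,0\}-\min\mathcal E\le1/R_-.
\]
\item Let $v$ be a ground state. Let $\mathcal B$ be the set of $x$ such that $\int_{B_{R_-}(x)}|v-\tilde V|^2\le1/R_-$ for some copy $\tilde V$ of $V$. Let $\mathcal U$ be defined in the same way with $0$ in place of $\tilde V$. Then
\[
\PP(0\notin\mathcal B\cup\mathcal U)\le1/R_-,\qquad|\PP(0\in\mathcal B)-f(b)|\le1/R_-,
\]
and for all $R\ge R_-$
\[
\EE\left(\frac{|\mathcal B\cap B_R|}{|B_R|}-f(b)\right)^2\le\frac{\ln R_+}{\ln R}+\frac1{R_-}.
\]
\item If a periodic ground state is neither $0$ nor a copy of $V$, then $f(b)>0$ and its period cell has diameter at least $R_-/\sqrt{f(b)}$.
\end{enumerate}
\end{theorem}

By (iii), a typical disk of radius $R_-$ contains a single, almost perfect phase. A disk whose radius is a large power of $R_+$ contains both phases, in nearly the proportion given by $f$. The logarithm of the domain size is therefore of exact order $\eps^{-3}=\tau^{-3/2}$.

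\begin{corollary}\label{c:unbounded}
Fix $\eps\le\eps_0$. The function $f$ takes every value in $[0,1]$ on the interval $|b-b^*|\le1/R_-$. For every $L$ there is a non-empty open set of fields at which no ground state is periodic with a cell of diameter at most $L$.
\end{corollary}

Thus, even at a single temperature, no list of periodic trial states with bounded cells gives the correct phase diagram.

\begin{remark}
In Langmuir monolayers one prescribes $\EE\phi$ rather than $h$. The minimizers with $\EE\phi=m(\tau,h)$ are exactly the ground states at the field $h$. In this ensemble the new states therefore occupy an interval of densities of length of order $\eps^3$, which to leading order is the whole classical coexistence interval.
\end{remark}

\section{Preliminaries}\label{s:prelim}

From now on $c$ and $C$ denote positive constants that may change from line to line. For a stationary field $F$ we write $\|F\|_p=(\EE|F|^p)^{1/p}$ and $\|F\|=\|F\|_2$. Its spectral measure $S_F$ is defined by $\EE F(x)\overline{F(0)}=\int e^{ik\cdot x}dS_F(k)$. We identify a Fourier multiplier $A$ with its symbol, so that $\|AF\|^2=\int|A|^2dS_F$. Convolution with an integrable kernel is bounded in every norm $\|\cdot\|_p$, and the divergence of a stationary field has zero mean. We put $\omega(k):=(|k|-1)^2$.

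\begin{proposition}\label{p:exist}
Let $\phi_n$ be states with bounded energies at parameters $(\tau_n,h_n)\to(\tau,h)$. A subsequence converges in law in $L^3_{loc}$ to a state $\phi$, the moments of order at most three converge, and $E(\phi)\le\liminf E(\phi_n)$. In particular, ground states exist, and limits of ground states are ground states.
\end{proposition}

\begin{proof}
Since $\omega\ge\frac12|k|^2-1$, the quantity $\EE(|\nabla\phi_n|^2+\phi_n^4)$ is bounded. Rellich's theorem gives tightness, and uniform integrability gives convergence of the lower moments and of the covariances. The spectral measures then converge weakly and have bounded second moments. Both $\int\omega\,dS_\phi$ and $\EE\phi^4$ are lower semicontinuous.
\end{proof}

For bounded $b$, a ground state of \eqref{Ev} has $\mathcal E(v)\le0$, and hence
\begin{align}\label{apriori}
\eps^{-2}\int\omega\,dS_v+\EE v^4\le C.
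\end{align}
Varying $v$ by a constant gives
\begin{align}\label{mean}
(\eps^{-2}-r)\,\EE v=-\mu(v),\qquad\mu(v):=\EE(3bv^2+v^3).
\end{align}

\begin{lemma}\label{l:sup}
For $b$ in a bounded set, $\eps\|v\|_\infty\to0$ as $\eps\to0$, uniformly over all ground states.
\end{lemma}

\begin{proof}
Let $w=\eps v$, and let $K$ be the kernel of $(1+\omega)^{-1}$. It has a logarithmic singularity at the origin and decays like $|x|^{-3}$. Varying $w$ in the directions $K*F$, where $F$ is a bounded stationary function of $w$, gives almost surely
\begin{align}\label{EL}
w=K*\big(w+\eps^2rw-3\eps bw^2-w^3\big).
\end{align}
Thus $(|\nabla|-1)^2w+w^3=\eps^2rw-3\eps bw^2$.

Let $\gamma=(1+|x-x_0|^2/R^2)^{-3/4}$ with $R\ge1$. Almost surely $\int\gamma^2(|\nabla w|^2+w^4)<\infty$ for all $x_0$ and $R$. Testing the equation with $\gamma^2w$ yields
\begin{multline*}
\int\big((|\nabla|-1)(\gamma w)\big)^2+\int\gamma^2w^4=\int|\nabla\gamma|^2w^2+\int\gamma^2(\eps^2rw^2-3\eps bw^3)\\
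-\frac1{2\pi}\iint\frac{(\gamma(x)-\gamma(x'))^2}{|x-x'|^3}\,w(x)w(x').
\end{multline*}
We have $\int(\gamma(x)-\gamma(x'))^2|x-x'|^{-3}dx'\le C\gamma^2(x)/R$, as one sees by splitting the integral at $|x-x'|=\frac12(R+|x-x_0|)$. Therefore
\begin{align}\label{cacc}
\int\gamma^2w^4\le C(R^{-1}+\eps^2)\int\gamma^2w^2,\qquad\text{and so}\qquad\int\gamma^2w^4\le C(1+\eps^2R)^2.
\end{align}
With $R=1$, this and \eqref{EL} show that $w$ is bounded and equicontinuous, uniformly in $\eps$ and in the sample.

If the lemma failed, translates of samples would converge locally uniformly to a bounded $w_0\ne0$ satisfying \eqref{cacc} with $\eps=0$. The second inequality gives $w_0\in L^4(\R^2)$. Since $R^{-1}\gamma^2\rightharpoonup0$ in $L^2(\R^2)$ as $R\to\infty$, the first then gives $w_0=0$.
\end{proof}

Let $\mathbb T$ be the period torus of $H$. We have $\langle H^2\rangle=6$, $\langle H^3\rangle=-12$ and $\langle H^4\rangle=90$. At $b=b_2$ the amplitude of $v_B$ is $a_*:=4b_2/15$.

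\begin{proposition}\label{p:hex}
For $(\eps,b)$ near $(0,b_2)$ there is a solution of $\eps^{-2}(|\nabla|-1)^2V+P_b'(V)=0$ of the form
\[
V(x)=(aH+\eps^2Z)(qx),\qquad a=a_*+O(\eps^2+|b-b_2|),\qquad q=1+O(\eps^4).
\]
Here $Z$ is orthogonal to $H$, invariant under rotation by $\pi/3$, and bounded in every $C^j(\mathbb T)$. The energy of $V$ is stationary under all linear deformations of the plane. Moreover, $e_B$ is smooth in $(\eps^2,b)$, it vanishes at $(0,b_2)$, and
\[
\partial_be_B\ge c,\qquad c\eps^2\le-\langle V\rangle\le C\eps^2.
\]
\end{proposition}

\begin{proof}
We work with functions on $\mathbb T$ that are invariant under rotation by $\pi/3$. Among them, the kernel of $|\nabla|-1$ is spanned by $H$. Put $q=1+\eps^4q_1$ and $W=aH+\eps^2Z$, and let $\perp$ denote the component orthogonal to $H$. The equation and stationarity in $q$ read
\begin{gather*}
6\eps^6q_1^2a+\langle P_b'(W)H\rangle=0,\qquad(q|\nabla|-1)^2Z+P_b'(W)^\perp=0,\\
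6a^2q_1+\langle Z\,|\nabla|(q|\nabla|-1)Z\rangle=0.
\end{gather*}
At $\eps=0$ this system is triangular in $(a,Z,q_1)$. At $b_2$ it has a non-degenerate solution with $a=a_*$, because $\langle P_{b_2}(aH)\rangle=\frac{45}2a^2(a-a_*)^2$. The implicit function theorem in $H^2(\mathbb T)$ and elliptic regularity give the branch.

The derivative of the energy under linear deformations is a symmetric matrix that commutes with rotation by $\pi/3$. It is thus a multiple of the identity, and it vanishes by stationarity in $q$. Finally, at $(0,b_2)$ we have $\partial_be_B=\mu(a_*H)=6a_*^2(3b_2-2a_*)>0$, and $V$ satisfies \eqref{mean}.
\end{proof}

\section{Proof of Theorem \ref{t:cont}}\label{s:cont}

The next lemma says that fluctuations of the magnetization at long wavelengths always cost energy. The competitor consists of alternating bands, as in \cite{sk04,bck07}.

Fix a constant $\phi_0$ and write $\phi=\phi_0+w$. Then
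\[
E(\phi)-E(\phi_0)=\frac12\int\omega\,dS_w+\EE\,G(w),
\]
where $G$ is a quartic polynomial with $G(0)=0$. Let $S^\circ$ be the spectral measure of $\phi-\EE\phi$.

\begin{lemma}\label{l:mix}
There are universal constants $c,C$ such that for every state and all $\ell\ge2\ell_0>0$
\begin{align}\label{mix}
E(\phi)-e(\tau,h)\ge\frac1\ell\left(c\,S^\circ(B_{1/\ell})\ln\frac\ell{\ell_0}-C\sigma\right),
\end{align}
where $\sigma:=\ell_0\,\EE\max_{0\le t\le1}|G(tw)|+\ell_0^{-1}\|w\|^2$.
\end{lemma}

\begin{proof}
Let $\zeta$ be the function $\min\{1,\ell_0^{-1}\dist(x_1,[\ell,2\ell]+2\ell\mathbb Z)\}$, shifted by a uniform random variable independent of $w$. Let $\tilde\zeta$ be its translate by $\ell$, and let $\tilde w$ be an independent copy of $w$. Put $w_1=\zeta w+\tilde\zeta\tilde w$ and $\bar w=\EE w$. The fields $\zeta(w-\bar w)$, $\tilde\zeta(\tilde w-\bar w)$ and $\bar w(\zeta+\tilde\zeta)$ are uncorrelated, so
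\[
S_{w_1}=2S_\zeta*S^\circ+\bar w^2S_{\zeta+\tilde\zeta}.
\]
From $|k+k'|+|k-k'|\ge2\max\{|k|,|k'|\}$ we get
\[
\tfrac12\big(\omega(k+k')+\omega(k-k')\big)\le\omega(k)+|k'|^2-2(|k'|-|k|)_+.
\]
Also $\zeta\tilde\zeta=0$,\ $2\|\zeta\|^2\le1$ and $\|\nabla\zeta\|^2=1/(\ell\ell_0)$. Hence
\[
\int\omega\,dS_{w_1}\le\int\omega\,dS_w+\frac{2\|w\|^2}{\ell\ell_0}-4S^\circ(B_{1/\ell})\int(|k'|-\ell^{-1})_+\,dS_\zeta(k').
\]
For odd $n\le\ell/(2\ell_0)$, the Fourier coefficient of $\zeta$ at frequency $\pi n/\ell$ has modulus at least $c/n$. So the last integral is at least $c\ell^{-1}\ln(\ell/\ell_0)$. The transition layers occupy a fraction $2\ell_0/\ell$ of the plane, so $\EE G(w_1)\le\EE G(w)+C\sigma/\ell$. Since $E(\phi_0+w_1)\ge e(\tau,h)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:cont}]
Take $\phi_0=0$ and $\ell_0=1$. Then $\sigma\le C$ for all states considered below. Let $\phi$ and $\phi'$ be ground states at fields $h$ and $h'$, with means $m$ and $m'$. Consider the state that equals each of them with probability $\frac12$. Its energy at the field $h$ exceeds $e(\tau,h)$ by at most $C|h-h'|$, and $S^\circ(\{0\})\ge\frac14(m-m')^2$. By \eqref{mix},
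\[
c\,(m-m')^2\ln\ell\le C+C\ell|h-h'|.
\]
For $h=h'$, letting $\ell\to\infty$ gives $m=m'$. Otherwise we take $\ell=|h-h'|^{-1}$ and obtain the first bound in \eqref{modulus}. Continuity in $(\tau,h)$ follows from uniqueness of $m$ and Proposition \ref{p:exist}.

Averaging over $B_R$ has a symbol bounded by $\min\{1,C(R|k|)^{-3/2}\}$. For a ground state, \eqref{mix} therefore gives
\begin{align}\label{var}
\EE|\phi_R-m|^2\le\frac{C\sigma}{\ln(\ell/\ell_0)}+C\left(\frac\ell R\right)^3\|w\|^2.
\end{align}
The choice $\ell=\sqrt R$ completes the proof.
\end{proof}

Near the critical point we take instead $\phi_0=\eps b$ and $\ell_0=1/\eps$. Then $G(\eps v)=\eps^4P_b(v)$, so
\begin{align}\label{sigma}
\sigma\le C\eps^3\qquad\text{whenever}\quad\EE v^4\le C.
\end{align}

\section{Proof of Theorem \ref{t:landau}}\label{s:landau}

We first solve the limit problem. The key fact is the geometric observation that underlies $L^4$ estimates for Fourier multipliers on the circle \cite{fefferman}.

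\begin{lemma}\label{l:landau}
Let $b\ge0$, and let $v$ be a state with $\Delta v+v=0$. Then $\EE P_b(v)$ is at least the least value of $\langle P_b\rangle$ among the three candidates. Equality holds only if $v$ is almost surely a copy of an optimal candidate. The optimal candidates are $v_S$ for $b\le b_1$, $v_B$ for $b_1\le b\le b_2$, and $v_U$ for $b\ge b_2$. At $b_1$ and at $b_2$ the two optimal candidates have different values of $\mu$.
\end{lemma}

\begin{proof}
The measure $S_v$ lives on the unit circle. Cut the plane into six open sectors of angle $\pi/3$ whose boundaries carry no mass. Let $A_j$, $j\in\mathbb Z_6$, be the corresponding spectral projections of $v$. Then $v=\sum A_j$ and $A_{j+3}=\bar A_j$.

The ergodic Hilbert transform is bounded on $L^p$ for $1<p<\infty$ \cite{calderon}. Hence projections onto half-planes, and therefore onto sectors, are uniformly bounded on $L^p$. By interpolation and density, $A_j$ is the $L^4$ limit of the projections onto slightly smaller sectors.

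A product of such projections has zero mean unless their frequencies can add up to zero. Three unit vectors with zero sum lie in alternating sectors. Four unit vectors with zero sum form two antipodal pairs. Let $s_1,s_2,s_3$ be the elementary symmetric polynomials in $|A_0|^2,|A_2|^2,|A_4|^2$. Counting terms gives
\[
\EE P_b(v)=\EE\,\Phi,\qquad\Phi:=-rs_1+12b\operatorname{Re}(A_0A_2A_4)+\tfrac32s_1^2+3s_2.
\]
We have $s_2^2\ge3s_1s_3$, with equality only if the three moduli are equal or two of them vanish. Thus, for $s_1>0$,
\[
\Phi\ge-rs_1+\tfrac32s_1^2+s_2\big(3-4\sqrt3\,b\,s_1^{-1/2}\big).
\]
The right-hand side is affine in $s_2\in[0,s_1^2/3]$, and at both endpoints it is a value of $\Phi$. So a minimizer of $\Phi$ either has at most one non-zero modulus, or has three equal moduli $a$ and $A_0A_2A_4=-a^3$.

In the first case the least value is $-r_+^2/6$. In the second case a critical $a>0$ satisfies, with $t=b/a$,
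\[
r=a^2(15-6t),\qquad\Phi=-a^4(\tfrac{45}2-6t).
\]
This value is negative exactly when $t<15/4$. It is less than $-r_+^2/6$ exactly when $2-\sqrt6/2<t<15/4$. In the range $0<t\le15/4$ the ratio $r/b^2=(15-6t)/t^2$ is decreasing, and the two thresholds correspond to $b_1$ and $b_2$. At $b_1$ we have $\mu(v_S)-\mu(v_B)=12a^3(1+t-t^2)>0$. At $b_2$ we have $\mu(v_B)>0=\mu(v_U)$.

In the case of equality, each $|A_j|$ is continuous in $x$ and takes finitely many values, so it is constant. A non-zero solution of $\Delta A+A=0$ with constant modulus has a harmonic phase with gradient of unit length, so it is a plane wave. If three waves are present, their product is the constant $-a^3$. Hence $v$ is a copy of an optimal candidate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:landau}]
By \eqref{apriori} and the proof of Proposition \ref{p:exist}, a subsequence converges to a state $v$ with $\Delta v+v=0$, and $\mu(v_\eps)\to\mu(v)$. Each candidate is a competitor for $\mathcal E$ with no gradient energy. So $\EE P_b(v)$ is at most the least candidate energy, and (i) follows from Lemma \ref{l:landau}.

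By \eqref{mean} and Theorem \ref{t:cont}, all ground states at $(\eps,b)$ have the same value $\mu_\eps(b)$ of $\mu$, and $\mu_\eps$ is continuous. By (i), $\mu_\eps$ converges pointwise away from $b_1$ and $b_2$. The limit jumps at each of these points, between $\mu(v_B)$ and the value $\mu'$ for the other candidate. The intermediate value theorem gives $b_\eps\to b$ with
\[
\mu_\eps(b_\eps)=f\mu(v_B)+(1-f)\mu'.
\]
Any limit of ground states at these fields is then a copy of $v_B$ with probability $f$.

Limits of one-dimensional states are one-dimensional, which $v_B$ is not. For periodic states with cells of diameter at most $L$, the average of $3bv^2+v^3$ over $B_R$ differs from $\mu$ by $O(L/R)$. In the limit, the spatial mean of this quantity would thus be deterministic, contradicting $0<f<1$. This proves (ii). Part (iii) follows from \eqref{var} and \eqref{sigma} with $\ell=\sqrt R$.
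\end{proof}

\section{Proof of the main estimate}\label{s:est}

In this section and the next, $\eps$ and $|b-b_2|$ are small and $a,q,Z$ are as in Proposition \ref{p:hex}. We multiply lengths by $q$. Then $V=aH+\eps^2Z$ is a function on $\mathbb T$, and the symbol in \eqref{Ev} becomes $(q|k|-1)^2$. All constants are independent of $\eps$ and $b$.

Let $\mathsf R=\mathsf R_\varphi$ be the rotation by the angle $\varphi$. The copies $x\mapsto aH(y+\mathsf Rx)$ are parametrized by the compact manifold
\[
\mathcal M:=(\mathbb T\times\R/2\pi\mathbb Z)/\mathbb Z_6,
\]
where $\mathbb Z_6$ acts by $(y,\varphi)\mapsto(\mathsf R_{\pi/3}y,\varphi+\pi/3)$.

We begin with the sum of squares. It is written for the polynomial
\[
P^a(u):=\tfrac14u^4+\tfrac{15}4au^3+\tfrac{15}4a^2u^2,
\]
which equals $P_{b_2}$ when $a=a_*$. For a smooth real function $u$ and $n\ge0$ put
\[
u_{\pm n}:=(-i)^n(\partial_1\pm i\partial_2)^nu,\qquad\mathbf u:=(u_n)_{|n|\le7},\qquad\mathbf u':=(u_n)_{|n|\le6}.
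\]
Note that $u_{-n}=(-1)^n\bar u_n$. Let $\mathcal K$ be the set of values of $\mathbf u$ for $u=0$ and for the copies of $aH$.

\begin{lemma}\label{l:sos}
There are real, rotation invariant differential polynomials $Y$ and $N$ such that
\begin{align}\label{sos}
P^a(u)=Y(u)+N(u)(\Delta u+u)+\text{a divergence}.
\end{align}
Here $N$ has degree at most three and no constant term, and $N(aH)$ has no Fourier modes on the unit circle. The polynomial $Y$ is a sum of squares that vanish for $u=aH$, and
\begin{align}\label{coercive}
Y(u)\ge c\big(\dist^2(\mathbf u,\mathcal K)+\dist^4(\mathbf u,\mathcal K)\big).
\end{align}
Moreover, $\mathbf u'$ defines a smooth embedding of $\mathcal M$.
\end{lemma}

\begin{proof}
\emph{Step 1: a criterion.} Identify a frequency with a complex number $z$, so that $u_n$ and $u_{-n}$ have symbols $z^n$ and $\bar z^n$. Consider a form of degree $n\in\{2,3,4\}$ whose symmetrized symbol vanishes whenever $|z_1|=\dots=|z_n|=1$ and $\sum z_i=0$. We claim that it equals $N(u)(\Delta u+u)$ plus a divergence, for some $N$ of degree $n-1$.

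It suffices to show that the symbol lies in the ideal generated by the $z_i\bar z_i-1$, by $\sum z_i$ and by $\sum\bar z_i$. Substitute $\bar z_i=1/z_i$ and $z_n=-\sum_{i<n}z_i$. Up to a unit, the last generator becomes, for $n=2,3,4$ respectively,
\[
0,\qquad z_1^2+z_1z_2+z_2^2,\qquad(z_1+z_2)(z_2+z_3)(z_1+z_3).
\]
The last two are products of distinct linear forms. Points with unimodular coordinates are Zariski dense in the zero set of each factor, and in $\mathbb C$ when $n=2$. The claim follows.

\emph{Step 2: the identity.} To a symmetric homogeneous Laurent polynomial $\beta(z,z')=\sum\beta_{ij}z^iz'^j$ associate $u_\beta:=\sum\beta_{ij}u_iu_j$. At the unimodular point $(z,-z,z',-z')$, three times the symmetrized symbol of $|u_\beta|^2$ equals
\[
|\beta(z,z')|^2+|\beta(z,-z')|^2+\operatorname{Re}\big(\beta(z,-z)\overline{\beta(z',-z')}\big).
\]
We call this the \emph{pair function} of $|u_\beta|^2$. That of $\frac14u^4$ is $\frac34$. Write $z/z'=e^{i\psi}$, $t=\cos\psi=\frac12(z/z'+z'/z)$ and $s=t^2$. Define
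\begin{gather*}
\beta_0=\tfrac23(1-t^2)(1-2t),\qquad\beta_{2j}=(zz')^j\beta_0,\qquad\beta_{2j+1}=(z+z')\beta_{2j},\\
\beta_*=\tfrac16zz'(1-t)(4t^2-1),
\end{gather*}
and put
\begin{align*}
U_n&:=u_{\beta_n}+2au_n\quad(0\le n\le7),\qquad Q:=u_{\beta_*},\\
T_{n,n'}&:=u_{n+3}u_{n'-3}-u_{n-3}u_{n'+3}\quad(-4\le n'<n\le4).
\end{align*}
The pair functions of $|u_{\beta_n}|^2$ for even $n$, of $|u_{\beta_n}|^2$ for odd $n$, and of $|Q|^2$ are
\[
f_0=\tfrac89(1-s)^2(1+4s),\qquad f_1=\tfrac{16}9(1-s)^2,\qquad f_*=\tfrac1{18}(1+s)(4s-1)^2+2s-1.
\]
The symbol of $T_{n,n'}$ has modulus $2|\sin3\psi\,\sin\frac{n-n'}2\psi|$. If $n-n'$ is odd, then $\frac14|T_{n,n'}|^2$ has the pair function $\sin^23\psi$. If $n-n'=2j$, the same is true of $\frac18|T_{n,n'}|^2+\frac14|T^j|^2$, where the symbol of $T^j$ is $\cos j\psi$ times that of $T_{1,0}$. Let $X$ be the average of these expressions over all pairs $(n,n')$, and set
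\[
Y:=\frac7{32}\sum_{n\text{ even}}|U_n|^2+\frac1{64}\sum_{n\text{ odd}}|U_n|^2+\frac38|Q|^2+\frac{31}{144}X.
\]
Since $\sin^23\psi=(1-s)(4s-1)^2$, one checks that
\[
\tfrac78f_0+\tfrac1{16}f_1+\tfrac38f_*+\tfrac{31}{144}\sin^23\psi=\tfrac34.
\]
So the quartic parts of $Y$ and $P^a$ agree in the sense of Step 1. If $z$, $z'$ and $z+z'$ are unimodular, then $\beta_n=(z+z')^n$. The weights of the $|U_n|^2$ add up to $\frac{15}{16}$. Hence the cubic and quadratic parts of $Y$ have the symbols $\frac{15}4a$ and $\frac{15}4a^2$ on the sets of Step 1. This proves \eqref{sos}. Taking real parts and averaging over rotations makes $N$ real and invariant.

\emph{Step 3: the zero set.} The $T_{n,n'}$ are the minors of the matrix with rows $(u_{-1},\dots,u_7)$ and $(u_{-7},\dots,u_1)$, which have equal lengths. If all minors vanish, then $u_{n+6}=\lambda u_n$ with $|\lambda|=1$. Let $z_j$, $j\in\mathbb Z_6$, be the sixth roots of $\lambda$ in cyclic order. Then $u_n=\sum_jA_jz_j^n$ with $A_{j+3}=\bar A_j$. For $\mathbf u\ne0$, the number $\lambda$ and, up to relabeling, the $A_j$ are recovered smoothly from $\mathbf u'$. This gives the embedding. For such $\mathbf u$ we have $T^j=0$ for functions with these six frequencies, and
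\[
U_n=2\sum_jz_j^n(A_{j-1}A_{j+1}+aA_j),\qquad Q=-\sum_jz_j^2|A_j|^2.
\]
All $U_n$ vanish exactly when $A_{j-1}A_{j+1}=-aA_j$ for every $j$. Then either all $A_j$ vanish, or all have modulus $a$ and $A_0A_2A_4=-a^3$. Thus the common zero set of the $T_{n,n'}$, $U_n$ and $Q$ is $\mathcal K$. The quadratic parts of these polynomials have no common zero except $\mathbf u=0$, so $Y\ge c|\mathbf u|^4$ for large $\mathbf u$.

\emph{Step 4: non-degeneracy.} Near $\mathbf u=0$ we have $U_n=2au_n+O(|\mathbf u|^2)$. At any other point of $\mathcal K$, let $\dot{\mathbf u}$ annihilate the differentials of all $T_{n,n'}$ and $U_n$. The minors give $\dot u_{n+6}=\lambda\dot u_n+\dot\lambda u_n$. Equality of the row lengths makes $\dot\lambda/\lambda$ imaginary, so after subtracting an infinitesimal rotation we have $\dot\lambda=0$. Then $\dot u_n=\sum\gamma_jA_jz_j^n$ with $\gamma_{j+3}=\bar\gamma_j$, and the $U_n$ give $\gamma_{j-1}+\gamma_{j+1}=\gamma_j$. The solutions form a real plane, which is that of the infinitesimal translations. So $\dot{\mathbf u}$ is tangent to $\mathcal K$, and \eqref{coercive} follows. By homogeneity the constant is uniform for $a$ near $a_*$.

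Finally, average \eqref{sos} for $u(x)=aH(\lambda x)$, where now $\lambda>0$, and differentiate at $\lambda=1$. This gives $\langle N(aH)H\rangle=0$. By the six-fold symmetry, $N(aH)$ has no modes on the unit circle.
\end{proof}

Next we measure the distance of a state from the two phases. Fix a smooth radial multiplier $\chi$, supported in $\frac12<|k|<\frac32$ and equal to one for $\frac34\le|k|\le\frac54$. For a bounded state $v$ put $u:=\chi v$. Note that $\chi V=aH$.

A \emph{frame} for $v$ consists of a smooth $\theta:\R^2\to[0,1]$ and a smooth $(y,\varphi):\{\theta>0\}\to\mathcal M$, jointly stationary with $v$. One should think of $\theta$ as the indicator of the bubble phase and of $(y,\varphi)$ as the local position of the lattice. For a smooth function $F$ on $\mathcal M$ put
\[
[F](x):=\theta(x)F(y(x),\varphi(x)).
\]
Functions on $\mathbb T$ with six-fold symmetry, such as $V$, are regarded as functions on $\mathcal M$ that do not depend on $\varphi$. Multipliers act on $F$ through the variable $y$. Define
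\begin{gather*}
\mathsf G:=\nabla y\,\mathsf R^T-I,\qquad\kappa:=\mathsf R\nabla\varphi,\qquad w:=v-[V],\qquad w':=u-[aH],\\
d:=1_{\{0<\theta<1\}}+|\nabla\theta|+1_{\{\theta>0\}}(|\mathsf G|+|\kappa|)+|w'|,\qquad D:=\EE(d^2+d^4).
\end{gather*}
We only consider frames with $D<\infty$. On $\{0<\theta<1\}$ we have $d\ge1$, and elsewhere $\nabla\theta=0$.

The chain rule gives
\begin{align}\label{chain}
\nabla[F]=[\mathsf R^T\nabla_yF]+O(\|F\|_{C^1}d).
\end{align}
For $s\in\R^2$ let $F^s(y,\varphi):=F(y+\mathsf Rs,\varphi)$. Differentiating $[F^{(1-t)s}](x+ts)$ in $t$ and using \eqref{chain}, we get
\begin{align}\label{transport}
\big\|[F](\cdot+s)-[F^s]\big\|_p\le C(1+|s|)^2\|F\|_{C^1}\|d\|_p.
\end{align}
Every derivative of $u$ is the convolution of $u$ with a Schwartz function. Hence, for each multi-index $\alpha$,
\begin{align}\label{jets}
\big\|\partial^\alpha u-[\partial_s^\alpha(aH)^s|_{s=0}]\big\|_p\le C_\alpha\|d\|_p,\qquad p=2,4.
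\end{align}

By a \emph{linear form} we mean an expression
\[
\Lambda=\EE\,\theta\big(F_0(y)+F_1(y)w+\mathsf T(y):\mathsf G+\mathsf M(y)\cdot\kappa\big),
\]
whose coefficients are smooth on $\mathbb T$, equivariant under rotation by $\pi/3$, and independent of the state and the frame. Its size $|\Lambda|_*$ is the sum of the $C^3$ norms of the coefficients. A multiplier $A=\mathsf a(|k|^2)$ is \emph{admissible} if $|\mathsf a^{(j)}(t)|\le C(1+t)^{1/2-j}$ for $j=0,1,2$.

\begin{lemma}\label{l:mult}
Let $A$ be admissible and let $F,G$ be smooth on $\mathcal M$.
\begin{enumerate}[(i)]
\item $\|A[F]-[AF]\|\le C\sqrt D$.
\item If $F$ and $G$ do not depend on $\varphi$, then each of $\EE([F]\,A[G])$ and $\EE([F]\,Av)$ equals a linear form of size at most $C$, up to an error at most $C(D+\|w\|^2)$.
\end{enumerate}
The constants are linear in a $C^j$ norm of $F$, for some fixed $j$.
\end{lemma}

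\begin{proof}
Expand $F=\sum F_\alpha$ and $G=\sum G_\beta$, where $-\Delta_yF_\alpha=\alpha F_\alpha$ and $-\Delta_yG_\beta=\beta G_\beta$. The terms decay faster than any power, so it suffices to obtain bounds polynomial in $\alpha$ and $\beta$. Using \eqref{chain} twice, we get $(\Delta+\alpha)[F_\alpha]=O(d)+\dv O(d)$. Hence
\begin{align}\label{shell}
\int\frac{(|k|^2-\alpha)^2}{1+|k|^2}\,dS_{[F_\alpha]}\le C\|F_\alpha\|_{C^2}^2D.
\end{align}
Since $|\mathsf a(t)-\mathsf a(\alpha)|\le C|t-\alpha|(1+t)^{-1/2}$, this proves (i).

Let $c_0+c_1t$ interpolate $\mathsf a$ at $\alpha$ and $\beta$, or be its tangent if $\alpha=\beta$. Then
\[
|\mathsf a(t)-c_0-c_1t|\le C(1+\alpha+\beta)\frac{|t-\alpha||t-\beta|}{1+t}.
\]
By \eqref{shell} and the Cauchy-Schwarz inequality,
\[
\EE([F_\alpha]A[G_\beta])=c_0\EE[F_\alpha][G_\beta]+c_1\EE\nabla[F_\alpha]\cdot\nabla[G_\beta]+O(D).
\]
Moreover, $[F][G]=\theta FG+O(d^2)$ and
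\[
\nabla[F]\cdot\nabla[G]=\theta\,\nabla F\cdot(I+\mathsf G+\mathsf G^T)\nabla G+O(d^2).
\]
This proves the first claim of (ii). For the second, (i) gives
\[
\EE([F]Av)=\EE([F]A[V])+\EE([AF]w)+O(\sqrt D\,\|w\|).\qedhere
\]
\end{proof}

A \emph{test family} is a family of periodic states with frames, in which $\theta=1$ and
\[
y=x+t\,\xi(x),\qquad\varphi=t\,\psi(x),\qquad v=V(y)+t\,\zeta(x).
\]
Here $\xi,\psi,\zeta$ are smooth and periodic on $\mathbb T$, or else $\xi$ is linear and $\psi=\zeta=0$. The next lemma shows that a linear form that is stationary along test families is of second order for every state.

\begin{lemma}\label{l:null}
Suppose that $\Lambda=\Lambda_0+O(t^2)$ along every test family. Then $|\Lambda-\Lambda_0\EE\theta|\le C|\Lambda|_*D$ for every state and frame.
\end{lemma}

\begin{proof}
Let $\mathsf J=\mathsf R_{\pi/2}$. For an equivariant vector field $A$ and an invariant function $G$ on $\mathbb T$, consider
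\begin{align*}
I_1(A)&:=\dv(\mathsf R^TA(y))=\dv A+\sum_{i,j}\partial_iA_j\,\mathsf G_{ij}+\mathsf J^TA\cdot\kappa,\\
I_2(A)&:=(\dv A)(y)\det\nabla y=\dv A\,(1+\operatorname{tr}\mathsf G)+O(d^2),\\
I_3(G)&:=\det\big(\nabla(G(y)),\nabla\varphi\big)=\mathsf J\nabla G\cdot\kappa+O(d^2).
\end{align*}
On $\{\theta>0\}$ each is the divergence of a well defined vector field bounded by $C(1+d)$. Since $|\nabla\theta|(1+d)\le2d^2$, we get $\EE\theta I_i=O(D)$. Along test families $D=O(t^2)$. We may therefore subtract the linear parts of the $I_i$ from $\Lambda$ without affecting either the hypothesis or the conclusion.

Varying $\zeta$ gives $F_1=0$. Subtracting $I_2(A)$ with $\dv A=F_0-\langle F_0\rangle$ makes $F_0$ constant, and $t=0$ shows that this constant is $\Lambda_0$. Varying $\xi$ now shows that the rows of $\mathsf T$ are divergence free and have zero mean. Hence
\[
\mathsf T_{ij}=\partial_iA_j-\delta_{ij}\dv A
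\]
for a unique periodic $A$ of zero mean, which is equivariant by uniqueness. Subtracting $I_1(A)-I_2(A)$ removes $\mathsf T$ and changes only $\mathsf M$. Varying $\psi$ then gives $\dv\mathsf M=0$, and $\langle\mathsf M\rangle=0$ by equivariance. So $\mathsf M=\mathsf J\nabla G$, and subtracting $I_3(G)$ leaves $\Lambda_0\EE\theta$. All potentials used here have $C^1$ norms at most $C|\Lambda|_*$.
\end{proof}

We now remove the singularity of the symbol at $k=0$. Let $|k|_*$ be smooth and radial, with $0\le|k|_*\le|k|$, vanishing near the origin and equal to $|k|$ for $|k|\ge\frac1{20}$. Put
\begin{gather*}
\mathcal L:=q|k|_*-1,\qquad\mathcal E_*(v):=\frac1{2\eps^2}\|\mathcal Lv\|^2+\EE P_b(v),\\
\Psi:=\eps^{-2}\mathcal LV,\qquad\rho:=\mathcal Lv-\eps^2[\Psi],\qquad\DD:=D+\eps^{-2}\|\rho\|^2.
\end{gather*}
The function $\Psi$ is bounded in every $C^j(\mathbb T)$, and $\mathcal L\Psi+P_b'(V)=0$. We use the small parameter
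\[
\eta:=\eps+|b-b_2|+\eps\|v\|_\infty.
\]

The multipliers $A_1:=(1-\chi)/\mathcal L$ and $A_2:=-q^{-2}(q|k|+1)\chi$ are bounded and admissible. We have $v-u=A_1\mathcal Lv$ and $\Delta u+u=A_2\mathcal Lv+(1-q^{-2})u$. Subtracting the same identities for $V$, we find
\begin{align}
g:=w-w'&=A_1\rho+\eps^2\big(A_1[\Psi]-[A_1\Psi]\big),\label{g}\\
\Delta u+u&=A_2\rho+\eps^2\big(A_2[\Psi]-[A_2\Psi]\big)+(1-q^{-2})w'.\label{helm}
\end{align}
By Lemma \ref{l:mult}(i),
\begin{align}\label{small}
\|g\|+\|\Delta u+u\|\le C\eps\sqrt\DD,\qquad\|w\|^2+\|w\|_3^3\le C\DD.
\end{align}
For the cubic bound we used that $w$, $w'$ and $g$ are bounded by $C\eta/\eps$. The same bound holds for each derivative of $u$.

\begin{proposition}\label{p:expand}
If $\eta\le1$, then for every frame
\begin{align}\label{expand}
\mathcal E_*(v)=e_B\,\EE\theta+\frac1{2\eps^2}\|\rho\|^2+\EE Y(u)+O(\eta\DD).
\end{align}
\end{proposition}

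\begin{proof}
Write $\simeq$ for equality up to $O(\eta\DD)$ and up to a linear form of size $O(\eps+|b-b_2|)$. First, by Lemma \ref{l:mult}(ii),
\begin{align}\label{step1}
\frac1{2\eps^2}\|\mathcal Lv\|^2=\frac1{2\eps^2}\|\rho\|^2+\EE[\Psi]\rho+\frac{\eps^2}2\EE[\Psi]^2\simeq\frac1{2\eps^2}\|\rho\|^2+\EE[\Psi]\rho.
\end{align}

Next expand $P_b(v)$ around $v-g=[V]+w'$. The Taylor remainder has mean at most $C(\eta/\eps)^2\|g\|^2\le C\eta^2\DD$. Also
\[
\big\|P_b'([V]+w')-[P_b'(V)]\big\|\le C\|d+|w'|^3\|\le C(\eta/\eps)\sqrt D.
\]
Using \eqref{g}, \eqref{small} and Lemma \ref{l:mult}, we get
\[
\EE P_b(v)\simeq\EE P_b([V]+w')+\EE[P_b'(V)]g\simeq\EE P_b([V]+w')+\EE[A_1P_b'(V)]\rho.
\]
The difference $P_b([V]+w')-P^a([aH]+w')$ is a cubic polynomial in $w'$ with coefficients $O(\eps+|b-b_2|)$. It equals $[G_0]+[G_1]w'+O(\eta(d^2+d^4))$, where $G_0$ and $G_1$ are smooth on $\mathbb T$ and of that same small size. Since $w'=\chi v-[aH]$, Lemma \ref{l:mult}(ii) gives
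\begin{align}\label{step2}
\EE P_b(v)\simeq\EE P^a(u)+\EE[A_1P_b'(V)]\rho.
\end{align}

By \eqref{jets}, $\|N(u)-[N(aH)]\|\le C(\eta/\eps)\sqrt D$. Hence \eqref{sos}, \eqref{helm} and \eqref{small} give
\begin{align}\label{step3}
\EE P^a(u)\simeq\EE Y(u)+\EE[N(aH)](\Delta u+u)\simeq\EE Y(u)+\EE[A_2N(aH)]\rho.
\end{align}
Now $A_2N(aH)=0$ by Lemma \ref{l:sos}, and $A_1P_b'(V)=-(1-\chi)\Psi$. The terms linear in $\rho$ in \eqref{step1}--\eqref{step3} therefore add up to $\EE[\chi\Psi]\rho$. Since $\chi\Psi=\eps^{-2}(q-1)aH=O(\eps^2)$, Lemma \ref{l:mult}(ii) gives $\EE[\chi\Psi]\rho\simeq0$. We have shown that
\[
\mathcal E_*(v)=\frac1{2\eps^2}\|\rho\|^2+\EE Y(u)+\Lambda+O(\eta\DD),
\]
where the coefficients of $\Lambda$ depend only on $\eps$ and $b$, and $|\Lambda|_*\le C\eta$.

Apply this formula to a test family. For small $t$ the spectrum avoids $0<|k|<\frac1{20}$, so $\mathcal E_*(v)=\mathcal E(v)=e_B+O(t^2)$ by Proposition \ref{p:hex}. Both $\DD$ and $\EE Y(u)$ are $O(t^2)$. Hence $\Lambda=e_B+O(t^2)$, and Lemma \ref{l:null} gives \eqref{expand}.
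\end{proof}

The next lemma shows that an interface between the phases costs at least $c/\eps$ per unit length. Let $\Pi$ be a smooth radial multiplier supported in $|k|<\frac12$ and equal to one for $|k|\le\frac14$. By Lemma \ref{l:mult}(i),
\begin{align}\label{low}
\big\|\Pi[F]-[\langle F\rangle]\big\|\le C\sqrt D,
\end{align}
where the average is taken over $y$.

\begin{lemma}\label{l:wall}
If $\eta\le1$, then $\|\theta(\cdot+s)-\theta\|^2\le C(1+\eps|s|)\DD$ for all $s\in\R^2$.
\end{lemma}

\begin{proof}
The tensor $\Sigma:=\nabla u\otimes\nabla u+\frac12(u^2-|\nabla u|^2)I$ satisfies $\dv\Sigma=(\Delta u+u)\nabla u$. For any copy of $aH$ its mean is $3a^2I$. By \eqref{jets} and \eqref{low}, $\|\Pi\Sigma-3a^2\theta I\|\le C\sqrt D$. By \eqref{jets}, $\nabla u$ is the sum of a field bounded by $C$ and a field of norm at most $C\sqrt D$. Together with \eqref{small} this gives
\[
\nabla\theta=\dv\Xi+\eps\,\xi_1+\eps\,\xi_2,\qquad\|\Xi\|^2+\|\xi_1\|^2+\|\xi_2\|_1\le C\DD.
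\]

Let $K=(1-\eps^{-2}\Delta)^{-1}$ and $\theta_1=K\theta$. The operators $K$ and $\eps^{-1}\nabla K$ are bounded on $L^1$ and $L^2$, and $\eps^{-2}\nabla^2K$ is bounded on $L^2$, all uniformly in $\eps$. Hence each of
\[
\eps^{-1}\nabla\theta_1\qquad\text{and}\qquad\theta-\theta_1=-\eps^{-2}\dv K\nabla\theta
\]
is the sum of a field with $L^2$ norm at most $C\sqrt\DD$ and a field with $L^1$ norm at most $C\DD$. So the event that $0<\theta<1$ or $|\theta-\theta_1|\ge\frac14$ has probability at most $C\DD$.

Let $\theta_2$ be the truncation of $2\theta_1-\frac12$ to $[0,1]$. Outside this event, $\theta_2=\theta$ and $\nabla\theta_2=0$. Therefore $\|\theta-\theta_2\|^2\le C\DD$ and $\EE|\nabla\theta_2|\le C\eps\DD$. The lemma follows from $\|\theta_2(\cdot+s)-\theta_2\|^2\le|s|\,\EE|\nabla\theta_2|$.
\end{proof}

We can now prove the main estimate.

\begin{proposition}\label{p:key}
There are $\eta_0,c_1>0$ such that every state with $\eta\le\eta_0$ has a frame for which, with $p:=\EE\theta$,
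\begin{align}\label{key}
\mathcal E(v)\ge p\,e_B+c\,\DD-e^{-c_1/\eps^3}p(1-p).
\end{align}
For this frame, $\dist(\mathbf u,\mathcal K)\ge c$ wherever $0<\theta<1$.
\end{proposition}

\begin{proof}
Regard $\mathcal M$ as embedded by $\mathbf u'$. Choose a smooth cutoff equal to one near $\mathcal M$ and supported in a tubular neighborhood that stays away from the origin. Let $\theta$ be this cutoff evaluated at $\mathbf u'(x)$, and let $(y,\varphi)$ be the nearest point of $\mathcal M$ to $\mathbf u'(x)$. The last claim is then clear.

The gradient of $\mathbf u'$ is a linear function of $\mathbf u$, up to an error bounded by $C\mathfrak h$, where $\mathfrak h:=\sum_{|\alpha|\le5}|\partial^\alpha(\Delta u+u)|$. Also, $d$ vanishes for $u=0$ and for the copies of $aH$. Therefore
\[
d\le C\big(\dist(\mathbf u,\mathcal K)+\mathfrak h\big).
\]
Since $u$ has bounded spectrum, \eqref{small} gives $\EE(\mathfrak h^2+\mathfrak h^4)\le C\eta^2\DD$. By \eqref{coercive}, $D\le C\EE Y(u)+C\eta^2\DD$. For small $\eta$, Proposition \ref{p:expand} then yields
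\begin{align}\label{short}
\mathcal E_*(v)\ge p\,e_B+\frac1{4\eps^2}\|\rho\|^2+c\,\DD.
\end{align}

It remains to restore the singular part of the symbol. We have
\[
\mathcal E_*(v)-\mathcal E(v)\le\frac q{\eps^2}\int_{|k|<1/20}|k|\,dS_v.
\]
On these frequencies $v=\mathcal L^{-1}(\rho+\eps^2[\Psi])$ and $|\mathcal L|\ge\frac9{10}$. Using \eqref{low} for $\Psi$, we obtain
\begin{align}\label{long}
\mathcal E_*(v)-\mathcal E(v)\le\frac1{4\eps^2}\|\rho\|^2+C\eps^2D+C\eps^2\int_{|k|<1}|k|\,dS_\theta.
\end{align}
For $|k|<1$ we have $|k|\le C\int_{|s|>1}(1-\cos k\cdot s)|s|^{-3}d^2s$. We use Lemma \ref{l:wall} for $|s|<R$ and the bound $\|\theta(\cdot+s)-\theta\|^2\le4p(1-p)$ for $|s|>R$. This gives, for every $R\ge1$,
\[
\int_{|k|<1}|k|\,dS_\theta\le C\int_{|s|>1}\frac{\|\theta(\cdot+s)-\theta\|^2}{|s|^3}\,d^2s\le C(1+\eps\ln R)\DD+\frac{Cp(1-p)}R.
\]
Take $\ln R=c_1\eps^{-3}$ with $c_1$ small. Then \eqref{key} follows from \eqref{short} and \eqref{long}.
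\end{proof}

\section{Rest of the proofs}\label{s:rest}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Lemma \ref{l:sup}, Proposition \ref{p:key} applies to every ground state $v$ once $\eps_0$ is small. Put $\vartheta:=e^{-c_1/\eps^3}$ and take $R_-:=\vartheta^{-1/30}$. Since $\mathcal E(v)\le\min\{e_B,0\}$, we obtain
\begin{align}\label{gs}
c\,\DD+p\,(e_B)_++(1-p)(e_B)_-\le\vartheta\,p(1-p),
\end{align}
where $(e_B)_\pm$ are the positive and negative parts.

If $p\in\{0,1\}$, then $\DD=0$, so $v=[V]$ by \eqref{small}. For $p=0$ this means $v=0$. For $p=1$ we have $\mathsf G=0$ and $\kappa=0$, so $v$ is almost surely a copy of $V$.

\emph{(i)} Since $\partial_be_B\ge c$, we have $|e_B|>\vartheta$ when $|b-b^*|\ge1/R_-$. Then \eqref{gs} forces $p=1$ for $b<b^*$ and $p=0$ for $b>b^*$.

\emph{(ii)} The upper bound follows from \eqref{key}. For the lower bound, apply Lemma \ref{l:mix} to the state that equals $V$ and $0$ with probability $\frac12$ each. For this state $S^\circ(\{0\})=\frac14\eps^2\langle V\rangle^2\ge c\eps^6$. By \eqref{sigma},
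\[
\eps^4\big(\tfrac12e_B-\min\mathcal E\big)\ge\ell^{-1}\big(c\eps^6\ln(\eps\ell)-C\eps^3\big).
\]
Choosing $\ln(\eps\ell)$ to be a large multiple of $\eps^{-3}$ gives $\frac12e_B-\min\mathcal E\ge e^{-C_1/\eps^3}$. Since $|e_B|\le C|b-b^*|$, the claim holds with $R_+\ge e^{2C_1/\eps^3}$.

\emph{(iii)} We first compare $f$ with $p$. Both $v$ and $V$ satisfy \eqref{mean}, so $f=\mu(v)/\mu(V)$, and $\mu(V)\ge c$. Let $F=3bV^2+V^3$. Then
\[
\big|3bv^2+v^3-[F]\big|\le C(d^2+\theta|w|+w^2+|w|^3).
\]
Write $F-\langle F\rangle=\dv A$ and use $I_1(A)$ from the proof of Lemma \ref{l:null}. This gives $|\EE[F]-p\langle F\rangle|\le C\EE(\theta d)+CD$. By \eqref{small} and \eqref{gs},
\begin{align}\label{fp}
|f-p|\le C\big(\sqrt{p\DD}+\DD\big)\le C\sqrt\vartheta\,p.
\end{align}

By \eqref{transport} and \eqref{small},
\[
\EE\int_{B_{2R_-}}|v(s)-[V^s](0)|^2\,d^2s\le CR_-^6\vartheta.
\]
If $\theta(0)=1$, then $s\mapsto[V^s](0)$ is a copy of $V$. If $\theta(0)=0$, it is zero. The remaining case has probability at most $C\vartheta$. The sets $\mathcal B$ and $\mathcal U$ are disjoint. Hence, by Markov's inequality,
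\[
1_{\mathcal B}(0)=\theta(0)=1-1_{\mathcal U}(0)
\]
outside an event of probability at most $CR_-^7\vartheta\le R_-^{-2}$. With \eqref{fp} this proves the first two claims.

For the third, \eqref{low} and \eqref{small} give $\|\Pi v-\langle V\rangle\theta\|^2\le C\vartheta$. Also $\EE|(v-\Pi v)_R|^2\le CR^{-3}$. By Theorem \ref{t:landau}(iii), $\EE|v_R-f\langle V\rangle|^2\le C\eps/\ln R$. Dividing by $\langle V\rangle^2\ge c\eps^4$, we get
\[
\EE|\theta_R-f|^2\le\frac C{\eps^3\ln R}+C\eps^{-4}(\vartheta+R^{-3}).
\]
Replacing $\theta$ by $1_{\mathcal B}$ and enlarging $R_+$ gives the claim.

\emph{(iv)} Such a ground state has $0<p<1$, so $f\ge p/2>0$ by \eqref{fp}. The continuous periodic function $\theta$ then takes a value in $(0,1)$. The field $\mathbf u$ is Lipschitz with constant $C/\eps$. So $\dist(\mathbf u,\mathcal K)\ge c$ on a disk of radius $c\eps$ and on all its periodic translates. On the other hand, \eqref{jets} gives $\EE\dist^2(\mathbf u,\mathcal K)\le CD$. If the cell has diameter $L$, it follows that
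\[
c\min\{1,\eps^2/L^2\}\le D\le C\vartheta p\le C\vartheta f.
\]
Hence $L\ge R_-/\sqrt f$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:unbounded}]
By Theorem \ref{t:main}(i), $f=1$ at $b^*-1/R_-$ and $f=0$ at $b^*+1/R_-$. Since $f$ is continuous, it takes every value in between. The set of fields where $0<f<\min\{1,R_-^2/L^2\}$ is therefore open and non-empty. At these fields neither $V$ nor $0$ is a ground state. By Theorem \ref{t:main}(iv), no periodic ground state there has a cell of diameter at most $L$.
\end{proof}

\end{document}
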